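\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, microtype}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\sums}{\sideset{}{^*}\sum}

\title[Prime factors of sums of proper divisors]{The prime factors of sums of proper divisors: a Kubilius model and the mean value of $2^{\omega(s(n))}$}
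\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s(n)$ be the sum of the proper divisors of $n$, and let $\omega$ count distinct prime factors. Troupe showed that $\omega(s(n))$ has normal order $\log\log n$, and Pollack and Troupe showed that it obeys the Erd\H os--Kac law. We prove that, for $n\le x$, the entire $y$-smooth part of $s(n)$ is distributed like that of $n$, up to $o(1)$ in total variation, if and only if $y=x^{o(1)}$. We also prove an asymptotic formula which depends on the prime factors beyond this range and has no exceptional set:
\[
\sum_{1<n\le x}2^{\omega(s(n))}\sim\frac{6}{\pi^2}\,x\log x .
\]
\end{abstract}

\maketitle

\section{Introduction.}

Write $s(n)=\sigma(n)-n$ for the sum of the proper divisors of $n$. Values of $\sigma$ have unusually many prime factors, but subtracting $n$ ought to destroy this structure. Erd\H os, Granville, Pomerance and Spiro \cite{egps} made a general conjecture in this spirit.

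\begin{conjecture}\label{egps}
The preimage under $s$ of a set of asymptotic density zero has asymptotic density zero.
\end{conjecture}

The conjecture is open. Known cases include sets with at most $x^{1/2+o(1)}$ elements up to $x$ \cite{ppt}, the primes \cite{pol}, and the sums of two squares \cite{tro20}. Troupe \cite{tro15} settled the case of the exceptional set in the Hardy--Ramanujan theorem.

\begin{theorem}[Troupe]\label{troupe}
Fix $\eps>0$. All but $o(x)$ integers $n\le x$ satisfy
\[
|\omega(s(n))-\log\log s(n)|<\eps\log\log s(n).
\]
The same holds for $\Omega$, which counts prime factors with multiplicity.
\end{theorem}

Pollack and Troupe \cite{pt} later proved the Erd\H os--Kac law for $\omega(s(n))$ and $\Omega(s(n))$. These results compare $s(n)$ with $n$ through one statistic at a time. Our first theorem compares all statistics of the prime factors up to $y$ at once, and finds the exact range of $y$ in which this is possible. Let $n_y$ be the largest divisor of $n$ with no prime factor exceeding $y$, and put
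\[
\Delta(x,y)=\frac1x\max_{\cS\subset\mathbb N}\big|\#\{1<n\le x: s(n)_y\in\cS\}-\#\{n\le x: n_y\in\cS\}\big| .
\]

\begin{theorem}\label{tv}
Let $x$ be large, $2\le y\le x$, and $u=\log x/\log y$. Then
\[
\Delta(x,y)\ll \exp(-\sqrt u)+\frac{\log\log\log\log x}{\log\log\log x}.
\]
For each fixed $u\ge1$ we have $\liminf_{x\to\infty}\Delta(x,x^{1/u})>0$. Thus $\Delta(x,y)\to0$ if and only if $y=x^{o(1)}$.
\end{theorem}

An integer up to $x^2$ has at most $2u$ prime factors exceeding $y$, counted with multiplicity. Letting $u\to\infty$ slowly, we recover Theorem \ref{troupe} and the theorem of Pollack and Troupe from their classical counterparts. In the same way, the Erd\H os--Kac law transfers from $n$ to $s(n)$ for every real additive function $f$ that is bounded on prime powers and has $\sum f(p)^2/p=\infty$. So does the invariance principle \cite{bil}: the process
\[
t\longmapsto\frac{\#\{p\mid s(n):\log\log p\le t\log\log x\}-t\log\log x}{\sqrt{\log\log x}}\qquad(0\le t\le1)
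\]
converges in distribution to Brownian motion. Theorem \ref{tv} also gives the conclusion of Conjecture \ref{egps} for every property determined by the $x^{o(1)}$-smooth part.

Our second theorem lies deeper. It is the analogue for $s(n)$ of Mertens' formula for $\sum_{n\le x}2^{\omega(n)}$, with the same constant.

\begin{theorem}\label{mean}
As $x\to\infty$,
\[
\sum_{1<n\le x}2^{\omega(s(n))}\sim\frac6{\pi^2}\,x\log x.
\]
\end{theorem}

A typical term of this sum is only $(\log x)^{\log 2+o(1)}$, so the sum is carried by the exceptional set of Theorem \ref{troupe}. Its constant depends on prime factors of size $x^{\theta}$, which Theorem \ref{tv} does not see. One consequence is the tail bound
\[
\#\{1<n\le x:\omega(s(n))\ge k\}\ll 2^{-k}x\log x,
\]
uniformly for all $k$. In particular, the variance estimate \cite[Theorem 1.4]{tro15} holds with no exceptional set.

The arguments of \cite{pol,tro15,pt} write $n=mP$, with $P$ the largest prime factor of $n$, and use the fact that $s(mP)$ is linear in $P$. We prove Theorem \ref{tv} in this way too. But that method only detects divisors of $s(n)$ smaller than $P$. As in the Titchmarsh divisor problem, Theorem \ref{mean} requires the divisors up to about $\sqrt x$, however smooth $n$ may be. We detect $d\mid s(n)$ through the congruence $\sigma(n)/n\equiv1\pmod d$ and apply a large sieve for fractions, of the kind first proved by Young \cite{you}. The essential gain is that $\sigma(m)/m$ is very close to $1$ when $m$ has no small prime factors. The outcome is Proposition \ref{bv}, an estimate of Bombieri--Vinogradov type for the divisors of $s(n)$.

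\bigskip

\noindent\textbf{Remark.} We do not prove Conjecture \ref{egps} in general, and we do not obtain an asymptotic formula for the number of $n\le x$ with $\omega(s(n))$ equal to a given integer.

\bigskip

\noindent\textbf{Notation.} Throughout, $x$ is large, $L=\log x$, and $\log_k$ is the $k$-fold iterated logarithm. We reserve $p,q,P$ for primes. The largest and least prime factors of $n$ are $P(n)$ and $P^-(n)$, with $P(1)=1$ and $P^-(1)=\infty$. The exponent of $q$ in $n$ is $\nu_q(n)$, and $\tau$ is the divisor function. We put
\[
g(n)=(n,\sigma(n))=(s(n),\sigma(n)).
\]
A star on a sum restricts it to primitive characters, and $\mathbf e(t)=\exp(2\pi it)$. The letter $C$ denotes a constant which may change from line to line.

\section{Preliminaries.}

We use some standard estimates. If $F$ is multiplicative with values in $[0,1]$, then by \cite{hr},
\begin{equation}\label{hr}
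\sum_{n\le X}F(n)\ll X\exp\Big(-\sum_{p\le X}\frac{1-F(p)}p\Big).
\end{equation}
Let $\Psi(X,y)$ count the $y$-smooth integers up to $X$, and let $t=\log X/\log y$. Then $\Psi(X,y)\le Xt^{-(1+o(1))t}$ as $t\to\infty$ with $y\ge(\log X)^2$; see \cite{db}. Also $\Psi(X,y)\ll Xe^{-t/2}$ for $X\ge y\ge2$ \cite[Theorem III.5.1]{ten15}, so that
\begin{equation}\label{rankin}
\sum_{a>X,\ P(a)\le y}\frac1a\ll e^{-t/2}\log y.
\end{equation}
Finally, for $k\ge1$, expanding as a divisor sum gives
\begin{equation}\label{komega}
\sum_{n\le X}k^{\omega(n_y)}\le X\prod_{p\le y}\Big(1+\frac{k-1}p\Big).
\end{equation}

If $n=mP$ with $m>1$ and $P\nmid m$, then
\begin{equation}\label{linear}
s(n)=g(m)(bP+c),\qquad b=s(m)/g(m),\quad c=\sigma(m)/g(m).
\end{equation}
Here $(b,c)=1$ and $g(m)\mid g(n)$.

\subsection{Primes dividing $\sigma(n)$.}
Put
\[
y_1=\frac{\log_2x}{(\log_3x)^2},\qquad y_2=(\log_2x)(\log_3x)^2,\qquad \beta(t)=\frac{\log_2x}{t}+\frac1{\sqrt t}.
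\]
Then
\begin{equation}\label{ys}
\sum_{y_1<q\le y_2}\frac1q\ll\frac{\log_4x}{\log_3x},\qquad \beta(y_2)\ll\frac1{(\log_3x)^2},\qquad\sum_{q>y_2}\frac{\beta(q)}q\ll\frac1{(\log_3x)^3}.
\end{equation}
The next lemma is of a familiar kind; compare \cite[\S2]{tro15} and \cite{psr}.

\begin{lemma}\label{sigma}
\textup{(a)} All but $O(x/\log_2x)$ integers $n\le2x$ satisfy $\nu_q(\sigma(n))>\nu_q(n)$ for every $q\le y_1$.

\textup{(b)} For $X\le2x$, the number of $n\le X$ with $q\mid\sigma(n)$ is $O(X\beta(q))$.

\textup{(c)} For $X\le2x$ and $y\ge2$, we have $\sum_{n\le X}\big(2^{\omega(g(n))}-2^{\omega(g(n)_y)}\big)\ll X\beta(y)$.
\end{lemma}

\begin{proof}
(a) Let $q\le y_1$ and $k=(\log_3x)^2/4$. By the Siegel--Walfisz theorem, the primes $p\le x$ with $p\equiv-1\pmod q$ have reciprocal sum at least $(\log_2x)/2q$. So \eqref{hr} gives $\sum_{n\le2x}2^{-\nu_q(\sigma(n))}\ll xe^{-k}$. Thus $\nu_q(\sigma(n))\le k$ for $O(x(2/e)^k)$ integers, while $\nu_q(n)\ge k$ for $O(x2^{-k})$ integers. Now sum over $q$.

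(b) If $q\mid\sigma(n)$, then $q\mid\sigma(p^a)$ for some $p^a\parallel n$. We have
\begin{equation}\label{pa}
\sum_{p^a\le2x,\ q\mid\sigma(p^a)}p^{-a}\ll\beta(q),
\end{equation}
using the Brun--Titchmarsh inequality for $a=1$, and $p^a>q/2$ for $a\ge2$.

(c) The summand is at most the sum of $2^{\omega(n_q)}$ over the primes $q>y$ dividing $g(n)$. For such a $q$, write $n=qp^an'$ with $q\mid\sigma(p^a)$. By \eqref{komega} and \eqref{pa}, the total is $\ll X\sum_{q>y}\beta(q)(\log q)/q\ll X\beta(y)$.
\end{proof}

\subsection{A large sieve for fractions.}
For $R\ge1$, an \emph{$R$-family} is either the set of all primitive characters with squarefree modulus at most $R$, or the set of all characters modulo $q^2$ for a single prime $q\le R$.

\begin{prop}\label{ls}
Let $Z\ge2$, $1\le R\le Z$ and $H>0$. Let $(a_i,b_i)$ be pairs of positive integers not exceeding $Z$, with $0<|a_ib_j-a_jb_i|\le H$ for $i\ne j$. For every $R$-family $\cX$ and all complex $\alpha_i$,
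\[
\sum_{\chi\in\cX}\Big|\sum_i\alpha_i\chi(a_i)\overline\chi(b_i)\Big|^2\ll(R^2+H)(\log 2Z)^C\sum_i\tau(b_i)|\alpha_i|^2 .
\]
\end{prop}

For primitive characters and reduced fractions with $a_ib_i\le H$, Young \cite{you} obtained the constant $(R^2+H)^{1+\eps}$. We cannot afford the $\eps$, so we prove the version we need. The proof uses a variant, with positive weights, of the $\delta$-symbol of Duke, Friedlander and Iwaniec \cite{dfi}. Write $c_f$ for the Ramanujan sum, and $\bP_f$ for the projective line over $\bZ/f\bZ$.

\begin{lemma}\label{core}
Let $R\ge1$. Let $\bv_i$ be finitely many primitive vectors in $\bZ^2$ whose determinants $D_{ij}=\det(\bv_i,\bv_j)$ satisfy $0<|D_{ij}|\le H$ for $i\ne j$. Suppose that $D_{ij}=b_ib_j(\rho_i-\rho_j)$ for some real numbers $\rho_i$ and $b_i\in[1,Z]$. Suppose also that, for every prime $p$, the $\bv_i$ miss a point of $\bP_p$. Then each matrix $(c_f(D_{ij}))_{i,j}$ is positive semidefinite, and
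\[
\sum_{f\le R}\sum_{i,j}\alpha_i\overline{\alpha_j}c_f(D_{ij})\ll(R^2+H)(\log 2Z)\sum_i|\alpha_i|^2.
\]
\end{lemma}

\begin{proof}
We have $c_{p^a}(D)=p^a\one_{p^a\mid D}-p^{a-1}\one_{p^{a-1}\mid D}$, and $p^a\mid D_{ij}$ exactly when $\bv_i$ and $\bv_j$ agree in $\bP_{p^a}$. At most $p$ occupied points of $\bP_{p^a}$ lie over each point of $\bP_{p^{a-1}}$; for $a=1$ this is our hypothesis. Cauchy--Schwarz gives semidefiniteness for $f=p^a$, and Schur's product theorem gives it for all $f$.

\emph{A positive weight.} Define
\[
F(t)=\frac1{2\pi}(1+t^2)^{-3/2}-e^{-2\pi t},\qquad W(t)=2\sum_{r\ge1}F(rt).
\]
For $t>0$, comparison with an integral gives
\begin{align*}
W(t)&\ge\frac1{\pi t}\Big(1-\frac t{\sqrt{1+t^2}}\Big)-\frac2{e^{2\pi t}-1}\\
&\ge\frac1{\pi t}\Big(\frac1{1+t+2t^2}-\frac1{1+3t+6t^2}\Big)\gg(1+t)^{-3}.
\end{align*}
In the sector $|\arg t|\le\pi/8$, the function $W$ is holomorphic and $O((1+|t|)^{-3})$. For $|t|\ge1$ this bound holds term by term. For $|t|<1$, note that $\int_0^\infty F(rt)\,dr=0$, by rotating the ray to the real axis. The sum over $r$ differs from this integral by at most $\int_0^\infty|tF'(rt)|\,dr\ll1$.

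As radial functions on $\bR^2$, the functions $\frac1{2\pi}(1+t^2)^{-3/2}$ and $e^{-2\pi t}$ are Fourier transforms of each other. A planar lattice $\Lambda$ of determinant $1$ is a rotation of its dual, so Poisson summation gives $\sum_{\bv\in\Lambda}F(|\bv|)=0$. Put $Q=R+10\sqrt H$ and
\[
w_f(t)=W\big(\sqrt{f^2/Q^2+f^2Q^2t^2}\,\big).
\]
Take $\Lambda=\{(f/Q,\,Q(f\theta-a)):f,a\in\bZ\}$, and group its nonzero vectors as multiples of primitive ones. For all real $\theta$ we get
\[
\sum_{f\ge1}\ \sum_{a\in\bZ,\ (a,f)=1}w_f(\theta-a/f)=\kappa,\qquad\text{where }\kappa=1-\frac1{2\pi}-W(Q)\in(0,1).
\]
Multiplying by $\mathbf e(D\theta)$ and integrating over $[0,1]$, we find that for integers $D$,
\begin{equation}\label{delta}
\kappa\one_{D=0}=\sum_{f\ge1}c_f(D)\int_\bR w_f(t)\mathbf e(tD)\,dt ,
\end{equation}
with absolute convergence.

\emph{Separating the variables.} Let $\eps>0$ be a small absolute constant. By semidefiniteness, at the cost of a factor $O(\log 2Z)$ we may assume that all the $b_i$ lie in an interval $[V,(1+\eps)V]$. Put $\zeta_i=V/b_i$, and rescale the $\rho_i$ so that $D_{ij}=(\rho_i-\rho_j)/(\zeta_i\zeta_j)$. Then $|\zeta_i-1|\le\eps$ and $|\rho_i-\rho_j|\le H$, and \eqref{delta} becomes
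\begin{equation}\label{matrix}
\kappa\zeta_i^{-2}\one_{i=j}=\sum_{f\ge1}c_f(D_{ij})\int_\bR w_f(\zeta_i\zeta_jt)\,\mathbf e(t(\rho_i-\rho_j))\,dt.
\end{equation}
Our two bounds for $W$ show that $w_f(\zeta\zeta't)$ is holomorphic and $O(w_f(t))$ for complex $\zeta,\zeta'$ within $1/10$ of $1$. Hence
\[
w_f(\zeta\zeta't)=\sum_{k,l\ge0}w_{f,k,l}(t)(\zeta-1)^k(\zeta'-1)^l,\qquad w_{f,0,0}=w_f,\quad w_{f,k,l}\ll10^{k+l}w_f .
\]
Let $M_{k,l}$ be the matrix on the right of \eqref{matrix}, with $w_{f,k,l}(t)$ in place of $w_f(\zeta_i\zeta_jt)$. For each $f$ and $t$, the matrix $\big(c_f(D_{ij})\mathbf e(t(\rho_i-\rho_j))\big)$ is positive semidefinite. So Cauchy--Schwarz gives $\|M_{k,l}\|\ll10^{k+l}\|M_{0,0}\|$ in operator norm. Now \eqref{matrix} implies $\|M_{0,0}\|\le2+O(\eps)\|M_{0,0}\|$. For small enough $\eps$, it follows that $\|M_{0,0}\|\le4$.

Finally, let $\alpha$ be a unit vector maximizing the form in the lemma, and let $\mathfrak m$ be the maximum. For $|t|\le Q^{-2}$, the vector $\big(\alpha_i\mathbf e(t(\rho_i-\rho_1))\big)_i$ is within $2\pi/100$ of $\alpha$, so the form is at least $\mathfrak m/2$ there. Also $w_f(t)\gg1$ for these $t$ and all $f\le R$. Therefore $\|M_{0,0}\|\gg Q^{-2}\mathfrak m$, as required.
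\end{proof}

\begin{proof}[Proof of Proposition \ref{ls}]
First let $\cX$ consist of the characters modulo $q^2$. Consider the $i$ with $q\nmid a_ib_i$ for which $a_i/b_i$ lies in a given class modulo $q^2$ and $V\le b_i<2V$. These fractions are at least $q^2/4V^2$ and at most $H/V^2$ apart, so there are at most $1+4H/q^2$ of them. The result follows from orthogonality and Cauchy--Schwarz.

For the other family, we begin by removing the last hypothesis of Lemma \ref{core}. Consider at most $Z^2$ vectors satisfying the remaining hypotheses. Let $\Pi_p$ be the orthogonal projection of $\ell^2(\bP_p)$ onto the functions with sum zero. For squarefree $f$, put $\Pi_f=\bigotimes_{p\mid f}\Pi_p$. Let $A_f\in\ell^2(\bP_f)$ assign to each point the sum of the $\alpha_i$ for which $\bv_i$ reduces to that point. We claim that
\begin{equation}\label{proj}
\sum_{f\le R}\mu^2(f)f\|\Pi_fA_f\|^2\ll(R^2+H)(\log 2Z)^3\sum_i|\alpha_i|^2 .
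\end{equation}
For each $p\le Z^2$, choose $\xi_p\in\bP_p$ uniformly and independently, and delete every $\bv_i$ that reduces to some $\xi_p$. Lemma \ref{core} applies to the surviving vectors. Its term of index $f$, for squarefree $f$, is $f\|\Pi_f'A_f'\|^2$. Here $A_f'$ is formed from the survivors, $\Pi_f'=\bigotimes_{p\mid f}\Pi'_p$, and $\Pi_p'$ projects onto the functions of sum zero that vanish at $\xi_p$. By symmetry and a comparison of traces, $\Pi_p'$ has expectation $(1-1/p)\Pi_p$. Since $\Pi_p'$ annihilates the coordinate $\xi_p$, the expectation of $\Pi_f'A_f'$ is
\[
\prod_{p\mid f}\Big(1-\frac1p\Big)\prod_{p\le Z^2,\ p\nmid f}\Big(1-\frac1{p+1}\Big)\cdot\Pi_fA_f .
\]
The scalar here is $\gg1/\log 2Z$, so \eqref{proj} follows from Jensen's inequality.

Now put $g_i=\gcd(a_i,b_i)$ and $\bv_i=(a_i/g_i,b_i/g_i)$. For a primitive $\chi$ with squarefree modulus $f$, regard $(a,b)\mapsto\chi(a)\overline\chi(b)$ as a function on $\bP_f$, again written $\chi$. These functions lie in the range of $\Pi_f$, are orthogonal, and have squared norm $\varphi(f)$. By M\"obius inversion,
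\[
\sum_i\alpha_i\chi(a_i)\overline\chi(b_i)=\sum_{t\mid f}\mu(t)S_t(\chi),\qquad S_t(\chi)=\sum_{i:\ t\mid g_i}\alpha_i\chi(\bv_i).
\]
Fix $t$, and factor $f=tf'$ and $\chi=\chi_1\chi'$ accordingly. Orthogonality in $\chi_1$ gives
\[
\sum_{\chi_1\bmod t}|S_t(\chi_1\chi')|^2\le t\sum_{\xi\in\bP_t}\Big|\sum_{i:\ t\mid g_i,\ \bv_i\mapsto\xi}\alpha_i\chi'(\bv_i)\Big|^2 .
\]
The vectors reducing to $\xi$ have the form $\bv_i=\gamma\bv_i'$, where $\gamma$ is an integer matrix of determinant $t$ depending only on $\xi$. The $\bv_i'$ are primitive, and their determinants have size at most $H/t^3$. They have the shape required in Lemma \ref{core}, with $b_i/g_i$ in place of $b_i$ and $\rho_i=a_i/(tb_i)$. As $\gamma$ is invertible modulo $f'$, the functions $\chi'\circ\gamma$ are again orthogonal and in the range of $\Pi_{f'}$. By Bessel's inequality and \eqref{proj},
\[
\sum_{f\le R,\ t\mid f}\mu^2(f)\sums_{\chi\bmod f}|S_t(\chi)|^2\ll t\Big(\frac{R^2}{t^2}+\frac H{t^3}\Big)(\log 2Z)^3\sum_{i:\ t\mid g_i}|\alpha_i|^2 .
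\]
To finish, sum over $t\le R$ by Minkowski's inequality, and apply Cauchy--Schwarz with $\sum_{t\le R}1/t\ll\log 2Z$.
\end{proof}

\subsection{Bilinear sums.}
Define the completely multiplicative functions
\[
m^+=\prod_{p^a\parallel m}(p+1)^a,\qquad\chi[m]=\chi(m^+)\overline\chi(m).
\]
The fractions $m^+/m$ are distinct, because the numbers $(p+1)/p$ are multiplicatively independent. Indeed, a prime $p\ge5$ divides no $p'+1$ with $p'\le p$ prime, and $3/2$ and $4/3$ are independent.

Call $m\le x^2$ \emph{tame} if $m^+\le Lm$. This holds if $m$ is squarefree or if $P^-(m)>L$, and it passes to divisors. For tame $m$,
\[
m^+-m\le m^+\log(m^+/m)\ll L^2m/P^-(m).
\]
Write $\|\alpha\|_\tau^2=\sum_m\tau(m)|\alpha_m|^2$, and let $\cX$ be an $R$-family with $R\le x$. Suppose that $\alpha$ is supported on tame $m\le M$ with $m/P^-(m)\le S$. The determinants of the pairs $(m^+,m)$ are then $O(L^2MS)$, so Proposition \ref{ls} gives
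\begin{equation}\label{lsm}
\sum_{\chi\in\cX}\Big|\sum_m\alpha_m\chi[m]\Big|^2\ll L^C(R^2+MS)\|\alpha\|_\tau^2 .
\end{equation}

\begin{lemma}\label{bilinear}
Let $A\ge B\ge1$. Suppose that $\alpha$ is supported on tame $a\le A$ with $a/P^-(a)\le B$, and that $\alpha'$ is supported on tame $b\le B$. For every $R$-family $\cX$ with $R\le x$,
\[
\sum_{\chi\in\cX}\Big|\sum_a\alpha_a\chi[a]\sum_b\alpha'_b\chi[b]\Big|\ll L^C\big(R^2+R\sqrt{AB}\big)\|\alpha\|_\tau\|\alpha'\|_\tau .
\]
\end{lemma}

\begin{proof}
We first show that \eqref{lsm} holds with $S=R$, with no condition on $m/P^-(m)$. The terms $m\le R$ are covered already. If $m>R$, multiply its prime factors together in nonincreasing order until the product $m'$ first exceeds $R$, and write $m=m'r$. Then $R<m'\le M/r$ and $m'/P^-(m')\le R$. For fixed $r$, \eqref{lsm} applies to the sum over $m'$, with constant $O(L^CRM/r)$. Minkowski's inequality and Cauchy--Schwarz in $r$ give the claim.

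If $R\le B$, apply the claim to both sums and use Cauchy--Schwarz. If $R>B$, use \eqref{lsm} directly. Up to a factor $O(L^C)$, its constants for the two sums are $R^2+AB$ and $R^2$.
\end{proof}

\section{Proof of Theorem \ref{tv}.}

Let $V_q$ be independent random variables with $\Pr(V_q\ge a)=q^{-a}$ for integers $a\ge0$. We use the Kubilius model in the form proved by Tenenbaum \cite{ten99}: for uniformly random $n\le x$, the total variation distance between $(\nu_q(n))_{q\le y}$ and $(V_q)_{q\le y}$ is $O(u^{-u}+x^{-1/2})$. So it is enough to compare $(\nu_q(s(n)))_{q\le y}$ with $(V_q)_{q\le y}$.

We may assume that $u$ is large. Put $v=\min(\sqrt u,\log_3x)$. Discard the $O(xe^{-v})$ integers $n\le x$ which are prime, or have $P(n)\le x^{1/v}$, or have $P(n)^2\mid n$. The remaining integers are $n=mP$, where $m>1$ and $P$ runs over the set $\cP_m$ of primes in $(\max(P(m),x^{1/v}),\,x/m]$. We use \eqref{linear} and, as in \cite{pt}, leave $\#\cP_m$ unevaluated.

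\subsection{A model for fixed $m$.}
This step is a Kubilius model for a linear form in a prime variable; compare Ford \cite{for} and Gorodetsky \cite{gor}. It is needed only if $y>y_1$.

For $y_1<q\le y$, take independent variables $V_q^{(m)}$, with $V^{(m)}_q=0$ if $q\mid bc$, and $\Pr(V_q^{(m)}\ge a)=1/\varphi(q^a)$ otherwise. Let $\Delta_m$ be the total variation distance between this vector and $(\nu_q(bP+c))_{y_1<q\le y}$, for uniformly random $P\in\cP_m$. We claim that
\begin{equation}\label{fixedm}
\Delta_m\,\#\cP_m\ll e^{-u/v}\#\cP_m+\frac{x}{mL^3}.
\end{equation}

Put $X=x/m$, and call $q\in(y_1,y]$ \emph{admissible} if $q\nmid bc$. Since $P>y$, the other primes in this interval never divide $bP+c$. If $f$ is composed of admissible primes, then
\[
\#\{P\in\cP_m:f\mid bP+c\}=\frac{\#\cP_m}{\varphi(f)}+O(E(f)),
\]
where $E(f)$ is the maximum of $|\pi(t;f,l)-\pi(t)/\varphi(f)|$ over $t\le X$ and $(l,f)=1$.

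Let $a\le X^{1/10}$ be composed of admissible primes. From the $P$ with $a\mid bP+c$, sift out those with $aq\mid bP+c$ for some admissible $q$. The sifting densities are $1/q$ or $1/(q-1)$. The fundamental lemma \cite[Theorem 18.11]{kou}, with level $X^{1/10}=y^t$, has relative error $O(t^{-t/2})$, and here $t\ge u/(10v)$. So the number of survivors is
\[
\big(1+O(e^{-u/v})\big)\,\#\cP_m\Pr\Big(\prod_qq^{V_q^{(m)}}=a\Big)+O\Big(\sum_{d\le X^{1/10}}E(ad)\Big).
\]
Summed over $a$, the last terms contribute $\ll\sum_{f\le X^{1/5}}\tau(f)E(f)\ll X/L^3$, by Cauchy--Schwarz and the Bombieri--Vinogradov theorem. Rankin's method with exponent $10/\log y$ shows that $\prod_q q^{V_q^{(m)}}>X^{1/10}$ with probability $O(e^{-u/v})$. Both distributions have total mass $1$, so \eqref{fixedm} follows.

\subsection{Averaging over $m$.}
The distance between $(V_q^{(m)})$ and $(V_q)$, over $y_1<q\le y$, is
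\[
\ll\frac{\log_4x}{\log_3x}+\eps(m),\qquad\text{where }\eps(m)=\sum_{q\mid s(m)\sigma(m),\ q>y_2}\frac1q .
\]
Primes $q>L^2$ contribute $O(1/L)$ to $\eps(m)$. For smaller $q$, we claim that
\[
\sum_{1<m\le x,\ q\mid s(m)\sigma(m)}\frac1m\ll L\beta(q)+\log q.
\]
Lemma \ref{sigma}(b) handles $q\mid\sigma(m)$. Otherwise write $m=m'p$ with $p=P(m)$. The $m$ with $p\le q^2$ or $p\mid m'$ contribute $O(\log q+L/q^2)$. For the rest, $q\mid s(m')p+\sigma(m')$ and $q\nmid\sigma(m')$. So $m'$ confines $p$ to at most one class modulo $q$, and Brun--Titchmarsh proves the claim. Since $\#\cP_m\ll xv/(mL)$, it follows from \eqref{ys} that
\[
\sum_m\eps(m)\,\#\cP_m\ll x/(\log_3x)^2 .
\]

By Lemma \ref{sigma} and \eqref{ys}, all but $O(x\log_4x/\log_3x)$ of our integers $n$ satisfy the conclusion of Lemma \ref{sigma}(a) and have $P(g(n))\le y_1$. For these $n$,
\[
\nu_q(s(n))=\nu_q(n)=\nu_q(m)\quad(q\le y_1),\qquad\nu_q(s(n))=\nu_q(bP+c)\quad(q>y_1).
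\]
Condition on $m$. By the estimates above, we may replace the coordinates $q>y_1$ by the variables $V_q$, taken independent of $n$. The Kubilius model then lets us replace the coordinates $q\le y_1$ by $V_q$ as well. The total cost is $O(e^{-v}+e^{-u/v}+\log_4x/\log_3x)$, which proves the upper bound.

\subsection{The range is optimal.}
We use an abundance argument in the manner of Erd\H os \cite{erd73}. Fix $u\ge1$ and put $y=x^{1/u}$. Let $\varrho$ be Dickman's function, and fix a squarefree $W$ with $s(W)/W>4/\varrho(u)$. Let $\cS$ be the set of $y$-smooth multiples of $W$ in $(x/2,x]$. Then $\#\cS\sim\varrho(u)x/(2W)$, and $n_y=n$ for $n\in\cS$.

Suppose that $1<n\le x$ and $s(n)_y\in\cS$. Since $s(n)\le xL<xy/2$, we have $s(n)=s(n)_y\le x$. With $o(x)$ exceptions, $W\mid\sigma(n)$ by Lemma \ref{sigma}(a). Then $W\mid n$, and so $n\le s(n)W/s(W)<\varrho(u)x/4$. Hence there are at most $\varrho(u)x/(4W)+o(x)$ such $n$, and $\Delta(x,y)\ge\varrho(u)/(4W)-o(1)$. The last assertion of the theorem follows because $\Delta(x,y)$ is nondecreasing in $y$. \qed

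\section{The exceptional set.}

We turn to Theorem \ref{mean}. Fix a sufficiently large integer $J$, which will tend to infinity after $x$ does. We take $x$ large in terms of $J$, and put
\[
\delta=1/J,\qquad K=\exp(L^{0.8}),\qquad z=\exp(L^{0.9}),\qquad Y=\exp(L^{0.95}).
\]
From now on, $d,f,h,\ell$ denote squarefree numbers. A set $\cS\subset(1,x]$ is \emph{negligible} if $\sum_{n\in\cS}2^{\omega(s(n))}=o(xL)$.

\subsection{Three upper bounds.}

\begin{lemma}\label{sparse}
Let $\cA$ be a set with at most $\eta X$ elements up to $X$, for every $X\le2x$. For $n\in\cS\subset(1,x]$, let $n'$ be the product of the primes exactly dividing $n$. Suppose that every factorization $n'=ab$ has $a\in\cA$ or $b\in\cA$. Then
\[
\sum_{n\in\cS}2^{\omega(s(n))}\ll\eta^{1/4}xL^C,
\]
with $C$ absolute.
\end{lemma}

\begin{proof}
Write $n=kab$, where $k=n/n'$ is squarefull and $a$ is the least divisor of $n'$ with $a\ge\sqrt{n'}$. If $p\mid a$, then $bp>\sqrt{n'}$, so $bp\ge a$. Thus $a/P^-(a)\le b\le a$. Let $A,B$ be the least powers of $2$ with $A\ge a$ and $B\ge b$, so that $AB\le4x/k$. Since $s(n)\le xL$,
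\[
2^{\omega(s(n))}\le2^{\omega(k)+1}\tau(a)\tau(b)\sum_{d\le\sqrt{xL}}\frac1{\varphi(d)}\sum_{\chi\bmod d}\chi(\sigma(k))\overline\chi(k)\chi[a]\chi[b] .
\]
Here the average over $\chi$ detects the conditions $d\mid s(n)$ and $(d,n)=1$.

This average is nonnegative for all triples $(k,a,b)$. For fixed $k,A,B$, we may therefore sum over all squarefree $a\le A$ with $a/P^-(a)\le B$ and all squarefree $b\le B$, restricting one of the two variables to $\cA$. By Cauchy--Schwarz, the product of the norms $\|\cdot\|_\tau$ of the two coefficient sequences is $\ll\eta^{1/4}L^C\sqrt{AB}$.

Let $\chi$ have conductor $f$, and write $d=hf$. Passing to the primitive character restricts the coefficients to $(aa^+,h)=(bb^+,h)=1$. For each $h$, apply Lemma \ref{bilinear} to the dyadic ranges $R/2<f\le R$, where $1/\varphi(f)\ll L/R$. The total for a given $k$ is
\[
\ll2^{\omega(k)}\eta^{1/4}L^C\sqrt x\,\sqrt{x/k}.
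\]
Finally, the sum of $2^{\omega(k)}k^{-1/2}$ over squarefull $k\le x$ is $O(L^2)$.
\end{proof}

Put $v=\log_2x/\sqrt{\log_3x}$ and $\cN=\{n\le x:P(n)>x^{1/v},\ P(n)^2\nmid n\}$.

\begin{lemma}\label{crude}
The following are negligible: the set $(1,x]\setminus\cN$; the set of $n\in(1,x]$ with $\omega(s(n))>L^{0.02}$; and any subset of $(1,x]$ of size $O(x\exp(-L^{0.02}))$.
\end{lemma}

\begin{proof}
We always have $2^{\omega(s(n))}\le x^{O(1/\log_2x)}$. This disposes of the $O(x^{1-1/v})$ integers with $P(n)>x^{1/v}$ and $P(n)^2\mid n$. It also disposes of the $O(x^{3/4})$ integers with $n'\le\sqrt x$, where $n'$ is as in Lemma \ref{sparse}. For the other $n\notin\cN$, apply that lemma with $\cA$ the set of $x^{1/v}$-smooth numbers exceeding $x^{1/4}$. We may take $\eta=v^{-(1/4+o(1))v}$, which is smaller than any fixed power of $1/L$.

The other two assertions follow, the last by Cauchy--Schwarz, from the bound
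\begin{equation}\label{four}
\sum_{n\in\cN}4^{\omega(s(n))}\ll x\exp(L^{0.01}).
\end{equation}
Prime $n$ contribute at most $x$ to this sum. For composite $n$, use \eqref{linear} with $P=P(n)$, and argue as in Landreau's inequality \cite{lan}. Put $X=x/m$ and $j=\lceil2v\rceil$, so that $N=bP+c\le x^2\le X^j$. The product of the $\lfloor\omega(N)/j\rfloor$ least prime factors of $N$ is at most $X$. Hence
\[
4^{\omega(N)}\le4^j\sum_{d\mid N,\ d\le X}4^{j\omega(d)}.
\]
Each $d$ divides $bP+c$ for at most $2X/d$ values of $P\le X$. The sum over $P$ is thus at most $X\exp(O(4^j\log_2x))$, and $4^j=L^{o(1)}$. Since $\sum_{m\le x}4^{\omega(m)}/m\ll L^4$, we obtain \eqref{four}.
\end{proof}

The third bound is a form of an argument of Erd\H os \cite{erd52}.

\begin{lemma}\label{majorant}
Fix $0<\gamma\le1/4$. There are multiplicative functions $\lambda_1,\lambda_2,\dots$ with
\[
\lambda_j(q)=1\ \ (q\le z),\qquad1\le\lambda_j(q)\ll_\gamma1,\qquad\sum_q\frac{\lambda_j(q)-1}q\ll_\gamma1,
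\]
such that every squarefree $N\le x^2$ with $\omega(N)\le L^{0.02}$ satisfies
\[
2^{\omega(N)}\ll_\gamma\sum_{j\ge1}2^{-j}\sum_{d\mid N,\ d\le x^\gamma}\lambda_j(d).
\]
\end{lemma}

\begin{proof}
Put $\eta_j=4j/(\gamma L)$. Set $\lambda_j(q)=2q^{\eta_j}-1$ for $z<q\le x^{2/j}$, and $\lambda_j(q)=1$ otherwise. The stated properties follow from $\sum_{q\le t}(\log q)/q\ll\log t$.

We have $N_z\le\exp(L^{0.92})\le x^{\gamma/2}$. Multiply the prime factors of $N/N_z$ in increasing order for as long as the product $a$ stays at most $x^{\gamma/2}$. If all are used, the term $j=1$ suffices. Otherwise, let the next prime lie in $(x^{2/(j+1)},x^{2/j}]$. At most $j$ primes are unused, and $a>x^{\gamma/2-2/j}$, so $a^{\eta_j}\ge4^je^{-8/\gamma}$. Therefore
\[
2^{\omega(N)}\le e^{8/\gamma}2^{-j}\,2^{\omega(N_za)}a^{\eta_j}=e^{8/\gamma}2^{-j}\sum_{d\mid N_za}\lambda_j(d).\qedhere
\]
\end{proof}

\subsection{Boxes.}
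Partition $(z,\infty)$ into consecutive intervals $I=(Te^{-1/L},T]$. A \emph{box} $\cB$ is specified by a $z$-smooth integer $k\le Y$ and an unordered list $I_1,\dots,I_r$ of these intervals, with repetitions allowed. It consists of the integers $kp_1\cdots p_r$, where the $p_i\in I_i$ are distinct primes. Different boxes are disjoint. We write $T_i$ for the right endpoint of $I_i$.

If a box meets $[1,x]$, then $r\le L^{0.1}$, and any two of its elements have ratio at most $\exp(L^{-0.9})$. For each $k$ there are at most $\exp(L^{0.2})$ such boxes.

Call an interval \emph{$R$-resonant} if $T^j/K<R<T^jK$ for some integer $j\ge1$. A box is \emph{good} if
\begin{itemize}
\item it meets $(x/Y,x]$;
\item at least $J$ of the $T_i$ are at most $2x^\delta$;
\item for every power of two $R\in[K,x]$, fewer than $J$ of the $I_i$ are $R$-resonant.
\end{itemize}
Let $\cG$ be the union of the good boxes, and $\cG_0$ the union of those contained in $[1,x]$.

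\begin{lemma}\label{box}
Let $\cB$ be a good box, let $R\in[K,2x^{1/2-\delta}]$ be a power of two, and let $\cX$ be an $R$-family. If $|w(p)|\le1$ for all $p$, then
\[
\sum_{\chi\in\cX}\Big|\sum_{kp_1\cdots p_r\in\cB}\ \prod_{i=1}^rw(p_i)\chi[p_i]\Big|\ll\frac{Rx}k\exp(-L^{0.5}).
\]
\end{lemma}

\begin{proof}
Write $\lessapprox$ for an inequality up to a factor $\exp(O(L^{0.2}))$. Every element of $\cB$ arises from the same number of tuples $(p_1,\dots,p_r)$. Colour the primes independently and uniformly with $r$ colours. The probability that $p_i$ has colour $i$ for every $i$ is $r^{-r}$ if the $p_i$ are distinct, and $0$ otherwise. Also $T_1\cdots T_r\le2x/k$. With $\eta=\exp(-L^{0.6})$, it therefore suffices to prove, for each colouring, that
\begin{equation}\label{boxgoal}
\sum_{\chi\in\cX}|S_1(\chi)\cdots S_r(\chi)|\lessapprox R\eta,\qquad S_i(\chi)=\frac1{T_i}\sum_{p\in I_i\text{ of colour }i}w(p)\chi[p].
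\end{equation}
Note that $|S_i|\le1$. As $\cB$ is good, we may assume that $T_1\le2x^\delta$ and that $I_1$ is not $R$-resonant.

Split $T_2,\dots,T_r$ into two groups with products $A\ge B$, choosing $A$ as small as possible. Then $A/T_i\le B$ for each $T_i$ in the first group. Moreover $AB\ge x^{1-\delta}/(2Y^2)\ge R^2$. On multiplying out the sums in each group, each integer occurs at most $r!$ times and has at most $2^r$ divisors. Lemma \ref{bilinear} gives
\[
\sum_{\chi\in\cX}|S_2(\chi)\cdots S_r(\chi)|\lessapprox\frac{R^2+R\sqrt{AB}}{\sqrt{AB}}\le2R.
\]
This handles the characters with $|S_1(\chi)|\le\eta$.

Since $R\ge K$ and $I_1$ is not $R$-resonant, there is an integer $1\le j\le L^{0.1}$ with $KT_1^{j-1}\le R\le T_1^j/K$. Apply \eqref{lsm} to $S_1^j$, with $M=T_1^j$ and $S=T_1^{j-1}$. We obtain
\[
\sum_{\chi\in\cX}|S_1(\chi)|^{2j}\lessapprox\frac{R^2}{T_1^j}+T_1^{j-1}\le\frac{2R}K.
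\]
So the number of $\chi$ with $|S_1(\chi)|>\eta$ is $\lessapprox R\exp(2L^{0.7})/K\le R\eta$. This proves \eqref{boxgoal}.
\end{proof}

\subsection{The set $\cE(x)$.}
Let $\cE(x)$ be the set of $n\in(1,x]$ for which one or more of the following conditions fails.
\begin{itemize}
\item[A.] $n\in\cN$ and $\omega(s(n))\le L^{0.02}$.
\item[B.] $n>x/Y$, $n_z\le Y$, $n/n_z$ is squarefree, and $P(g(n))\le z$.
\item[C.] $s(n)_z\le Y^2$.
\item[D.] $n$ has at least $J$ distinct prime factors in $(z,x^\delta]$.
\item[E.] $n\in\cG$.
\item[F.] $q^2\nmid s(n)$ for all primes $q\in(z,x^{1/2-\delta}]$.
\end{itemize}

\begin{lemma}\label{exceptional}
The set $\cE(x)$ is negligible. Moreover, all but $O_J(xL^{-0.05})$ integers $n\le x$ lie in $\cG_0$.
\end{lemma}

\begin{proof}
We treat each condition assuming the earlier ones. Lemma \ref{crude} handles A. It also handles B, which fails for $O(x\exp(-L^{0.04}))$ integers by \eqref{rankin} and Lemma \ref{sigma}(c). Prime values of $n$ form a negligible set, so we may use \eqref{linear} with $P=P(n)$.

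Suppose that C fails. Since $g(m)\mid n_z$, we have $(bP+c)_z>Y$. So $bP+c$ has a $z$-smooth divisor $a\in(Y,Yz]$. As $Yz<x^{1/v}<x/m$, each pair $(m,a)$ allows at most $2x/(ma)$ values of $P$. By \eqref{rankin} there are $O(x\exp(-L^{0.04}))$ such $n$, and Lemma \ref{crude} applies.

Suppose that D fails. The prime factors of $n$ in $(z,x^\delta]$ have product at most $x^{1-\delta}<n/n_z$, so $P>x^\delta$. Apply Lemma \ref{majorant}, with $\gamma=\delta/2$, to the radical of $bP+c$, and then use Brun--Titchmarsh. The contribution of a given $m$ is $\ll_J2^{\omega(g(m))}x/m$. Let $\omega'$ count distinct prime factors in $(z,x^\delta]$. By Lemma \ref{sigma}(c) and Mertens' theorem,
\begin{align*}
\sum_{m\le x,\ \omega'(m)<J}\frac{2^{\omega(g(m))}}m&\ll L\beta(y_2)+\sum_{m\le x}\frac{2^{\omega(m_{y_2})+J-\omega'(m)}}m\\
&\ll_JL\beta(y_2)+L^{0.95}\log_3x=o(L).
\end{align*}
So these $n$ form a negligible set. Also, \eqref{hr} applied to $2^{-\omega'}$ shows that D fails for $O_J(xL^{-0.05})$ integers in all.

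Suppose that B and D hold but E fails. Then, for some power of two $R\in[K,x]$, the integer $n$ is exactly divisible by $J$ primes from the set $\mathcal R$ of primes in $R$-resonant intervals. If $\mathcal R$ is nonempty, then $\log R\ge L^{0.9}/2$. Each $p\in\mathcal R$ satisfies $|j\log p-\log R|<2\log K$ for some $j\le2L^{-0.9}\log R$. By Mertens' theorem,
\[
\sum_{p\in\mathcal R}\frac1p\ll\frac{\log R}{L^{0.9}}\cdot\frac{\log K}{\log R}=L^{-0.1}.
\]
Summing over $R$, there are $O_J(xL^{1-J/10})$ such $n$. Apply Lemma \ref{sparse}, with $\cA$ the set of integers having at least $J/2$ distinct prime factors in $\mathcal R$. It bounds their total contribution by $O_J(xL^{C+1-J/80})$, which is $o(xL)$ because $J$ is large. The counts for B, D and E also prove the assertion about $\cG_0$, since every $n\in\cG$ with $n\le x\exp(-L^{-0.9})$ lies in $\cG_0$.

Finally, suppose that F fails at $q$. Then $q\nmid n$, by B. Take a power of two $R\in[q,2q)$. By Lemma \ref{box}, the number of such $n$ in a good box is at most
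\[
\frac1{\varphi(q^2)}\sum_{\chi\bmod q^2}\Big|\sum_{n\in\cB}\chi(\sigma(n))\overline\chi(n)\Big|\ll\frac x{kq}\exp(-L^{0.5}).
\]
Summing over $q$ and the boxes gives $O(x\exp(-L^{0.4}))$, and Lemma \ref{crude} applies once more.
\end{proof}

\section{An average result for the divisors of $s(n)$.}

Put
\[
Q=x^{1/2-2\delta},\qquad\cD=\{d\le Q:\omega(d)\le L^{0.02}\}.
\]
For $n=kp_1\cdots p_r\in\cG$, let $s^\flat(n)$ be the product of the primes dividing $s(n)$, other than $p_1,\dots,p_r$. Define a multiplicative function $\theta_n$ on squarefree numbers by
\[
\theta_n(q)=\one_{q\mid(k,\sigma(n))}+\frac{\one_{q\nmid n\sigma(n)}}{q-1}.
\]
In this section, $\lambda$ is a multiplicative function with $\lambda(q)=1$ for $q\le z$ and $0\le\lambda(q)\le C_0$ for all $q$. Here $C_0$ is fixed, and all estimates are uniform in $\lambda$.

\begin{prop}\label{bv}
If $\cH$ is any union of good boxes, then
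\[
\sum_{d\in\cD}\lambda(d)\Big|\sum_{n\in\cH}\big(\one_{d\mid s^\flat(n)}-\theta_n(d)\big)\Big|\ll2^{-J}\sum_{d\in\cD}\lambda(d)\sum_{n\in\cH}\theta_n(d)+O_{J,C_0}(x).
\]
\end{prop}

\begin{proof}
For every prime $q$,
\[
\one_{q\mid s^\flat(n)}=\one_{q\mid(k,\sigma(n))}+\frac1{q-1}\sum_{\chi\bmod q}\chi(\sigma(n))\overline\chi(n).
\]
Separating the principal characters and multiplying over $q\mid d$, we get
\[
\one_{d\mid s^\flat(n)}=\sum_{f\mid d}\frac{\theta_n(d/f)}{\varphi(f)}\sums_{\chi\bmod f}\chi(\sigma(n))\overline\chi(n).
\]
The term $f=1$ is $\theta_n(d)$. Hence a box $\cB$ contributes at most
\begin{equation}\label{error}
\sum_{\substack{\ell hf\in\cD\\ \ell\mid k,\ f>1}}\frac{\lambda(hf)}{\varphi(hf)}\sums_{\chi\bmod f}|S(\ell,h,\chi)|,\qquad S(\ell,h,\chi)=\sum_{\substack{n\in\cB,\ \ell\mid\sigma(n)\\(h,n\sigma(n))=1}}\chi(\sigma(n))\overline\chi(n).
\end{equation}
Let $w_{t,h}(p)$ be the indicator of the conditions $p\nmid h$ and $(p+1,th)=1$. Since $\one_{\ell\mid\sigma(n)}=\sum_{t\mid\ell}\mu(t)\one_{(t,\sigma(n))=1}$, we have
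\begin{equation}\label{expand}
S(\ell,h,\chi)=\chi(\sigma(k))\overline\chi(k)\sum_{\substack{t\mid\ell\\(th,\sigma(k))=(h,k)=1}}\mu(t)\sum_{kp_1\cdots p_r\in\cB}\ \prod_{i=1}^rw_{t,h}(p_i)\chi[p_i].
\end{equation}
There are at most $3^{\omega(k)}$ pairs $(\ell,t)$. The sums over $h$ and over the boxes will be carried out using
\begin{equation}\label{logs}
\sum_{h\le x}\frac{\lambda(h)\tau(h)}{\varphi(h)}\ll L^C,\qquad\sum_{k\le Y}\frac{3^{\omega(k)}}k\ll L^3,\qquad\sum_{\cB}5^{\omega(k)}\#\cB\ll xL^4,
\end{equation}
where $C$ may now depend on $C_0$.

\emph{Conductors $f>K$.} If $R/2<f\le R$, then $\lambda(f)/\varphi(f)\ll C_0^{L^{0.02}}L/R$. By Lemma \ref{box}, these conductors contribute $O(x\exp(-L^{0.4}))$ over all boxes.

For $f\le K$ we have $\lambda(f)=1$. Let $\pi_i$ be the number of primes in $I_i$; the prime number theorem gives $\pi_i\gg T_i/L^2$. Put
\[
U_i(\chi)=\frac1{\pi_i}\sum_{p\in I_i}w_{t,h}(p)\chi[p].
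\]
Only a proportion $O(z^{-1/2})$ of the tuples of primes in $I_1\times\dots\times I_r$ have a repeated entry. So the innermost sum in \eqref{expand} equals
\[
\#\cB\,\big(U_1(\chi)\cdots U_r(\chi)+O(z^{-1/2})\big).
\]
The error term here contributes $O(xL^CKz^{-1/2})=O(x)$ in all.

\emph{Conductors $L^B<f\le K$}, where $B$ is a large constant. Use \eqref{lsm} with $M=T_i$ and $S=1$. For any $R$-family with $R\le2K$, it gives $\sum_\chi|U_i(\chi)|^2\ll L^C$. Apply Cauchy--Schwarz to $U_1U_2$, and bound the other factors by $1$. By \eqref{logs}, these conductors contribute $O(xL^{C-B})$, which is $O(x)$ for a suitable $B$.

\emph{Conductors $1<f\le L^B$.} For primitive $\chi$ modulo $f$,
\[
\sum_{a\bmod f}\chi(a+1)\overline\chi(a)=\sum_{a\bmod f,\ (a,f)=1}\chi(1+a)=\mu(f).
\]
Detect $(p+1,th)=1$ by M\"obius inversion, recalling that $(th,f)=1$. Use the Siegel--Walfisz theorem with its error term $O_A(T_iL^{-A})$, which holds uniformly in the modulus. For every fixed $A$, we obtain
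\[
U_i(\chi)=\frac{\mu(f)}{\varphi(f)}\prod_{q\mid th}\Big(1-\frac1{q-1}\Big)+O(\tau(th)L^{-A}).
\]
This also holds for the trivial character $1$, with $f=1$. Comparing the two cases in \eqref{expand} gives
\[
|S(\ell,h,\chi)|\le\varphi(f)^{-r}S(\ell,h,1)+O\big(\tau(\ell)^2\tau(h)L^{1-A}\#\cB\big).
\]
For large $A$, the last term contributes $O(x)$, by \eqref{logs}. There is no primitive character modulo $2$, and $r\ge J$. So the first term contributes to \eqref{error} at most
\[
\sum_{f\ge3}\varphi(f)^{-J}\sum_{\ell h\in\cD,\ \ell\mid k}\frac{\lambda(h)}{\varphi(h)}S(\ell,h,1)\ll2^{-J}\sum_{d\in\cD}\lambda(d)\sum_{n\in\cB}\theta_n(d).
\]
Summing over the boxes completes the proof.
\end{proof}

\begin{lemma}\label{main}
We have
\[
\sum_{n\in\cG}\sum_{d\in\cD}\lambda(d)\theta_n(d)\ll_{C_0}x\exp\Big(\sum_{q\le x}\frac{\lambda(q)}q\Big).
\]
Moreover, for both $\cH=\cG$ and $\cH=\cG_0$,
\[
\sum_{n\in\cH}\sum_{d\in\cD}\theta_n(d)\sim\frac6{\pi^2}\,x\log Q.
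\]
\end{lemma}

\begin{proof}
Put $\Pi=\prod_{q\le y_1}(1-1/q)$, so that $\Pi\asymp1/\log_3x$. By \eqref{ys}, the product $\prod_{q\le y_i}(1+1/q)$ is asymptotic to $6/(\pi^2\Pi)$ for both $i=1$ and $i=2$.

For the upper bounds, start from
\[
\sum_{d\le Q}\lambda(d)\theta_n(d)\le2^{\omega(g(n))}\sum_{h\le Q,\ (h,\sigma(n))=1}\frac{\lambda(h)}{\varphi(h)} .
\]
Every $n\in\cG$ is at most $(1+o(1))x$. So Lemma \ref{sigma}(c) and \eqref{komega} give
\[
\sum_{n\in\cG}2^{\omega(g(n))}\le\Big(\frac6{\pi^2}+o(1)\Big)\frac x\Pi .
\]
The same two estimates and Cauchy--Schwarz show that the exceptions in Lemma \ref{sigma}(a) contribute $o(x)$ to this sum. For those $n$, we bound the sum over $h$ by $O(\exp(\sum_{q\le x}\lambda(q)/q))$. For all other $n$, we have $P^-(h)>y_1$, which gains a factor $\Pi$. This proves the first assertion. When $\lambda=1$, we have more precisely
\[
\frac1\Pi\sum_{h\le Q,\ P^-(h)>y_1}\frac1{\varphi(h)}\le\sum_{h\le QL}\frac1{\varphi(h)}\sim\log Q,
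\]
since $h$ is squarefree and $\prod_{q\le y_1}q\le L$. This gives the upper bound in the second assertion.

For the lower bound, we may replace $\cD$ by the set of all $d\le Q$. Indeed, weighting by $2^{\omega(d)}$ shows that the extra terms contribute $O(2^{-L^{0.02}}xL^4)$. Keep only the $n\in\cG_0$ which satisfy the conclusion of Lemma \ref{sigma}(a) and
\[
\sum_{q\mid n\sigma(n),\ q>y_2}\frac1q\le\frac1{\log_3x}.
\]
By Lemmas \ref{sigma} and \ref{exceptional}, and \eqref{ys}, this omits $O(x/(\log_3x)^2)$ integers $n\le x$.

For each retained $n$, every squarefree $\ell\mid n_{y_1}$ divides $(k,\sigma(n))$ and is at most $L$. Also, $M=n\sigma(n)$ satisfies $\varphi(M)/M\sim\Pi$. The standard inequality
\[
\sum_{h\le X,\ (h,M)=1}\frac{\mu^2(h)}{\varphi(h)}\ge\frac{\varphi(M)}M\log X,
\]
with $X=Q/L$, now yields
\[
\sum_{d\le Q}\theta_n(d)\ge(1-o(1))\,2^{\omega(n_{y_1})}\,\Pi\log Q.
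\]
Finally, $\sum_{n\le x}2^{\omega(n_{y_1})}\sim6x/(\pi^2\Pi)$. By Cauchy--Schwarz and \eqref{komega}, the omitted $n$ contribute only $O(x\sqrt{\log_3x})=o(x/\Pi)$ to this sum.
\end{proof}

\section{Proof of Theorem \ref{mean}.}

In this section implied constants are absolute, and sums over $n\notin\cE(x)$ are restricted to $1<n\le x$. For such $n$, write $N=s^\flat(n)$. By condition B, $N$ is the radical of $s(n)$. By condition A, all its divisors up to $Q$ lie in $\cD$.

For $n\in\cG$, put $\tau_Q(n)=\#\{d\in\cD:d\mid s^\flat(n)\}$. Apply Proposition \ref{bv} and Lemma \ref{main} with $\lambda=1$, using $\cG$ for the upper bound and $\cG_0$ for the lower bound. Since $\tau_Q(n)\le2^{\omega(s(n))}$ and $\cE(x)$ is negligible, we obtain
\begin{equation}\label{small}
\sum_{n\notin\cE(x)}2\tau_Q(n)=\Big(\frac6{\pi^2}+O(\delta)\Big)xL .
\end{equation}

Next let $z\le y\le x^2$, and apply Lemma \ref{majorant} to $N_y$ with $\gamma=1/4$. Then use Proposition \ref{bv} and Lemma \ref{main} with $\lambda(q)=\lambda_j(q)\one_{q\le y}$, for which $C_0$ is absolute. Summing over $j$ gives
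\begin{equation}\label{shiu}
\sum_{n\notin\cE(x)}2^{\omega(N_y)}\ll x\log y.
\end{equation}
In particular, $\sum_{n\notin\cE(x)}2^{\omega(N)}\ll xL$. From now on, take $y=x^{5\delta}$.

\subsection{The upper bound.}
Pairing $d$ with $N/d$ shows that
\[
2^{\omega(N)}\le2\tau_Q(n)+\#\{d\mid N:Q<d<N/Q\}.
\]
Let $t=\omega(N/N_y)$, and note that $N/Q^2\le y$. Among the divisors in the last set with a given value of $d_y$, none divides another. By Sperner's theorem, that set has at most
\[
2^{\omega(N_y)}\binom t{\lfloor t/2\rfloor}\le\frac{2^{\omega(N)}}{\sqrt{t+1}}\le\frac{2^{\omega(N)}}{\sqrt{\log J}}+2^{\log J}\,2^{\omega(N_y)}
\]
elements. The last inequality follows by separating the cases $t\ge\log J$ and $t<\log J$. Since $2^{\log J}\delta=J^{\log2-1}$, \eqref{small} and \eqref{shiu} give
\[
\sum_{n\notin\cE(x)}2^{\omega(s(n))}\le\Big(\frac6{\pi^2}+O\Big(\frac1{\sqrt{\log J}}\Big)\Big)xL .
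\]

\subsection{The lower bound.}
By conditions B and D, $s(n)\ge n/x^\delta>x^{1-\delta}/Y$. Suppose first that $s(n)$ is not divisible by the square of a prime exceeding $z$. Then condition C gives $N>x^{1-\delta}/Y^3>Q^2$, and so $2^{\omega(N)}\ge2\tau_Q(n)$.

Otherwise, by condition F, we have $q^2\mid s(n)$ for some $q>x^{1/2-\delta}>Q$. Then $s(n)/q^2\le y$, and so $\tau_Q(n)\le2^{\omega(N_y)}$. In both cases,
\[
2^{\omega(N)}\ge2\tau_Q(n)-2\cdot2^{\omega(N_y)} .
\]
By \eqref{small} and \eqref{shiu},
\[
\sum_{n\notin\cE(x)}2^{\omega(s(n))}\ge\Big(\frac6{\pi^2}-O(\delta)\Big)xL .
\]

By Lemma \ref{exceptional}, the set $\cE(x)$ contributes $o(xL)$. Letting $x\to\infty$ and then $J\to\infty$ proves Theorem \ref{mean}. \qed

\bigskip

\noindent\textbf{Remark.} One expects $\sum_{1<n\le x}t^{\omega(s(n))}\sim\sum_{n\le x}t^{\omega(n)}$ for every fixed $t>0$. Our proof is confined to $t=2$, where the pairing of $d$ with $N/d$ makes the divisors up to $\sqrt x$ sufficient. Other values of $t\ne1$ appear to need information about larger divisors of $s(n)$, and the term $R^2$ in Proposition \ref{ls} prevents us from reaching them.

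\end{document}
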